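\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,mathtools,enumitem}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title[A short proof of P\'osa-resilience]{A short proof of P\'osa-resilience with respect to Hamilton cycles in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of P\'osa, a graph on $n\ge3$ vertices is Hamiltonian if its $i$-th smallest degree exceeds $i$ whenever $i<n/2$.
Condon, Espuny D\'iaz, Kim, K\"uhn and Osthus established the analogue for subgraphs of $G_{n,p}$ with $p\ge C\log n/n$, extending the Dirac-type theorem of Lee and Sudakov.
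We give a short proof of their result which assumes only a Chernoff bound.

The proof rests on a count.
If the rotations of a path get stuck after reaching $s$ endpoints, then the neighbourhood of each endpoint is confined to a set of at most $s$ vertices, and there are at most $n^{5s}$ possibilities for this whole system of sets.
One union bound then replaces the expansion estimates and the round-by-round analysis of rotations used in earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{Hamiltonian} if some cycle passes through all of its vertices, and the classical sufficient conditions for this concern vertex degrees.
Dirac~\cite{Dirac} showed that minimum degree $n/2$ is enough in a graph on $n\ge3$ vertices.
P\'osa~\cite{Posa62} showed that many vertices may have smaller degree: if the degrees are $d_1\le\ldots\le d_n$, one only needs $d_i>i$ for each $i<n/2$.

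Such theorems can be carried over to the binomial random graph $G_{n,p}$ by asking how many edges may be deleted at each vertex before Hamiltonicity is lost.
This is the question of \emph{local resilience}, put forward by Sudakov and Vu~\cite{SV}.
Lee and Sudakov~\cite{LS} proved that, for $p\ge C(\eps)\log n/n$, a.a.s.~$G_{n,p}$ stays Hamiltonian after the deletion of any subgraph of maximum degree at most $(1/2-\eps)np$.
Versions for the random graph process are due to Montgomery~\cite{Mont} and to Nenadov, Steger and Truji\'c~\cite{NST}, and a version for pseudorandom graphs is due to Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov~\cite{DKLMPS}.

Condon, Espuny D\'iaz, Kim, K\"uhn and Osthus~\cite{CEKKO} introduced the following counterpart of P\'osa's condition.

\begin{definition}[P\'osa-resilience]\label{def:res}
For $\eps>0$ and an $n$-vertex graph $G$, write $\mathcal{H}^\eps_{n,p}(G)$ for the set of spanning subgraphs $H\subseteq G$ whose vertices can be labelled $v_1,\ldots,v_n$ so that $d_H(v_1)\ge\ldots\ge d_H(v_n)$ and
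\begin{equation}\label{eq:H}
d_H(v_i)\le(n-i)p-\eps np\qquad\text{for all }i<n/2.
\end{equation}
The graph $G$ is \emph{$\eps$-P\'osa-resilient} with respect to Hamiltonicity if $G\setminus H$ is Hamiltonian for every $H\in\mathcal{H}^\eps_{n,p}(G)$.
\end{definition}

Our purpose is to give a simpler proof of their main theorem, which includes that of Lee and Sudakov as a special case.
(Chv\'atal-type conditions are also studied in~\cite{CEKKO}; we do not consider these.)

\begin{theorem}[\cite{CEKKO}]\label{thm:main}
Given $\eps>0$, there is $C>0$ such that, whenever $p\ge C\log n/n$, the graph $G_{n,p}$ is a.a.s.~$\eps$-P\'osa-resilient with respect to Hamiltonicity.
\end{theorem}

The main difficulty in~\cite{CEKKO}, as in~\cite{LS}, is to show that rotating a longest path produces more than $n/2$ endpoints.
There, expansion is first established for sets in two ranges of sizes, and is used to reach linearly many endpoints within few rounds of rotations.
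The path is then cut into intervals, most of which survive these rotations, and edges are counted according to the direction in which each interval is traversed.
In~\cite{CEKKO} this step is iterated to climb the degree sequence, and a further argument gives connectivity.

We replace all of these steps by a single union bound.
We simply rotate until no new endpoint appears.
If this happens with $s\le n/2$ endpoints, then each of them has its neighbourhood inside a set of at most $s$ vertices.
We call such a system of sets a \emph{trap}.
The degree condition makes the probability of any given trap $e^{-\Omega(snp)}$ (Lemma~\ref{lem:trap}), while rotations can create only $n^{5s}$ different traps, however long the path is and however many rounds are used (Lemma~\ref{lem:count}).
This excludes all values of $s$ from $1$ to $n/2$ at once.
Connectivity is an immediate consequence.
Moreover, a failure to close a longest path into a cycle also produces a trap, so Lemma~\ref{lem:trap} deals with this too.

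Several ingredients come from earlier work.
Rotations, and the observation that they only alter a path next to the endpoints they create, are due to P\'osa~\cite{Posa76}.
Rotating in a sparse random subgraph, and then closing the cycle by a union bound over sparse subgraphs and paths, is the scheme of Lee and Sudakov~\cite{LS}, which builds on~\cite{BKS} and is also followed in~\cite{CEKKO}.
Closest to our treatment of rotations is the work of Montgomery~\cite[Section~3.2]{Mont}, who fixes a path for each of linearly many endpoints and applies a Chernoff bound to the pairs which would rotate these paths to a given set of new endpoints.
Zhang, Chen and Liu~\cite{ZCL} use encodings of short sequences of rotations to prove a hypergraph analogue of Theorem~\ref{thm:main}.
Both of these arguments start from a linear number of endpoints, obtained by expansion.
Finally, Frieze and Pittel~\cite{FP} use the structure of a terminal set of endpoints to show that it is unlikely to be small, in a setting without edge deletions.

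\section{Preliminaries}

\subsection{Notation}

All graphs, other than paths and cycles, have vertex set $V\coloneqq\{1,\ldots,n\}$, and $n$ is assumed to be large.
An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$.
Logarithms are natural.
We write $N_F(x)$ and $d_F(x)$ for the neighbourhood and degree of $x$ in a graph $F$, and $e(F)$ for the number of edges of $F$.
The graph $F\setminus H$ arises from $F$ by deleting the edges of $H$.

A \emph{path on $V$} is a non-empty sequence of distinct vertices, whose edges are its consecutive pairs.
In particular, a path has a first and a last vertex.
There are at most $n^t$ paths on $V$ with at most $t$ vertices, as one sees by repeating the last vertex until there are $t$ terms.
For a graph $F$ and $u\in V$, let $L_F(u)$ be the set of last vertices of those paths in $F$ which are longest among the paths starting at $u$.

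Theorem~\ref{thm:main} becomes stronger as $\eps$ decreases, so throughout we fix $0<\eps\le1/2$ and set
\[
\gamma\coloneqq\eps/5,\qquad\delta\coloneqq\gamma^3/36,\qquad C\coloneqq\delta^{-2}.
\]

\subsection{Tools for random graphs}

We use the Chernoff bound in the following standard form (see e.g.~\cite[Theorem~2.3]{McD}).

\begin{lemma}\label{lem:chernoff}
Let $Y$ be a sum of independent random variables with values in $[0,1]$, let $M\ge\mathbb{E}[Y]$ and let $0<\alpha\le1$.
Then each of the events $Y\ge\mathbb{E}[Y]+\alpha M$ and $Y\le\mathbb{E}[Y]-\alpha M$ has probability at most $e^{-\alpha^2M/3}$.
\end{lemma}

We will need the degree condition at two different densities.
For $q>0$, call a graph $F$ \emph{$q$-P\'osa} if $V$ has an ordering $v_1,\ldots,v_n$ such that
\begin{equation}\label{eq:posa}
d_F(v_i)\ge(\min\{i,n/2\}+2\gamma n)q\qquad\text{for all }1\le i\le n.
\end{equation}

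\begin{definition}[Trap]
Let $1\le s\le n/2$.
A \emph{trap of size $s$} is a family $(T_x)_{x\in S}$ of subsets of $V$, indexed by a set $S\subseteq V$ of $s$ vertices, with $|T_x|\le s$ for all $x\in S$.
It \emph{catches} a graph $F$ if $N_F(x)\subseteq T_x$ for all $x\in S$.
\end{definition}

Note that a trap which catches a graph also catches all of its subgraphs.

\begin{lemma}\label{lem:trap}
Let $\Gamma$ be a random graph in which pairs of vertices are edges independently, each with probability at most $q$.
The probability that a fixed trap of size $s$ catches some $q$-P\'osa subgraph of $\Gamma$ is at most $2^se^{-6\delta snq}$.
\end{lemma}

\begin{proof}
Let $(T_x)_{x\in S}$ be the trap and let $k\coloneqq\lceil\gamma s\rceil$.
For each $X\subseteq S$ of size $k$, put
\[
Y_X\coloneqq\frac12\sum_{x\in X}|N_\Gamma(x)\cap T_x|.
\]
Each edge is counted at most twice in the sum.
So $Y_X$ is a sum of independent variables with values in $[0,1]$, one for each pair of vertices, and $\mathbb{E}[Y_X]\le ksq/2$.

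Suppose that the trap catches a $q$-P\'osa graph $F\subseteq\Gamma$.
Let $X$ consist of the last $k$ vertices of $S$ in an ordering satisfying~\eqref{eq:posa}.
Each $x\in X$ has index at least $s-k+1>s-\gamma s$.
As $s\le n/2$, this gives $|N_\Gamma(x)\cap T_x|\ge d_F(x)\ge(s+\gamma n)q$, and hence
\[
Y_X\ge ksq/2+\gamma knq/2.
\]
By Lemma~\ref{lem:chernoff} with $M=knq/2$, a fixed set $X$ satisfies this inequality with probability at most $e^{-\gamma^2knq/6}\le e^{-6\delta snq}$.
There are at most $2^s$ choices for $X$.
\end{proof}

\section{P\'osa-resilience for Hamilton cycles}

We first prove three deterministic lemmas, which show that non-Hamiltonian graphs are caught by small families of traps.
Theorem~\ref{thm:main} will then follow from two applications of Lemma~\ref{lem:trap}.

Let $P=w_1\ldots w_\ell$ be a path on $V$ and let $1\le t<\ell$.
The \emph{rotation} of $P$ with \emph{pivot} $w_t$ is the path $w_1\ldots w_tw_\ell w_{\ell-1}\ldots w_{t+1}$.
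Thus a rotation reverses a final segment of $P$, it ends at the successor of the pivot on $P$, and all of its edges other than $w_tw_\ell$ are edges of $P$.
(If $t=\ell-1$, it is $P$ itself.)

A \emph{rotation list} is a list $P_1,\ldots,P_s$ of paths on $V$, with distinct last vertices $x_1,\ldots,x_s$, in which each $P_j$ with $j\ge2$ is a rotation of $P_{i(j)}$ for some $i(j)<j$.
Given such a list, define
\begin{equation}\label{eq:rot}
S\coloneqq\{x_1,\ldots,x_s\},\qquad
T_{x_j}\coloneqq\{z: z\text{ immediately precedes a vertex of $S$ on }P_j\}.
\end{equation}
Clearly $|T_{x_j}|\le s$.
So if $s\le n/2$, then $(T_x)_{x\in S}$ is a trap, and we call it a \emph{rotation trap}.
Note that this notion does not refer to any host graph.

The next lemma is the key step.
Although there are at least $n!$ choices for $P_1$, the trap only depends on the order of at most $3s$ of its vertices.

\begin{lemma}\label{lem:count}
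There are at most $n^{5s}$ rotation traps of size $s$.
\end{lemma}

\begin{proof}
Consider a rotation list as above.
Let $W$ consist of the vertices of $S$ and their neighbours on $P_1$, so $|W|\le3s$.
We claim that, for every $j$,
\begin{equation}\label{eq:W}
\text{each edge of $P_j$ which meets $S$ has both ends in $W$.}
\end{equation}
For $j=1$ this is the definition of $W$.
For $j\ge2$, let $i\coloneqq i(j)$ and let $z$ be the pivot of the rotation from $P_i$ to $P_j$.
Since $zx_j$ is an edge of $P_i$, we have $z\in W$ by induction.
So the only new edge, $zx_i$, has both ends in $W$, and \eqref{eq:W} follows.

Let $Q_j$ be the subsequence of $P_j$ formed by the vertices of $W$.
By~\eqref{eq:W}, replacing $P_j$ by $Q_j$ in~\eqref{eq:rot} does not change $T_{x_j}$.
Moreover, $x_1$ is the last vertex of $Q_1$, and for $j\ge2$ we obtain $Q_j$ from $Q_{i(j)}$ by reversing the final segment which begins at $x_j$.
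Hence the trap is determined by $Q_1$ and the pairs $(i(j),x_j)$ for $2\le j\le s$.
There are at most $n^{3s}$ choices for $Q_1$ and at most $n^{2s}$ choices for these pairs.
\end{proof}

A graph which avoids all rotation traps has many endpoints of longest paths.

\begin{lemma}\label{lem:ends}
If no rotation trap catches a graph $J$, then $|L_J(u)|>n/2$ for every $u\in V$.
In particular, $J$ is connected.
\end{lemma}

\begin{proof}
Let $P_1$ be longest among the paths in $J$ starting at $u$.
Extend it to a maximal rotation list $P_1,\ldots,P_s$ of paths in $J$, and define $S$ and $T_{x_j}$ by~\eqref{eq:rot}.
All these paths start at $u$ and have the same length, so $S\subseteq L_J(u)$.

Let $z\in N_J(x_j)$.
Then $z$ lies on $P_j$, as $P_j$ cannot be extended.
The rotation of $P_j$ with pivot $z$ is a path in $J$ which ends at the successor of $z$ on $P_j$.
By the maximality of the list, this successor lies in $S$, that is, $z\in T_{x_j}$.
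Thus $N_J(x)\subseteq T_x$ for all $x\in S$.
As no rotation trap catches $J$, we must have $s>n/2$.
In particular, every component of $J$ has more than $n/2$ vertices, so there is only one.
\end{proof}

In a connected non-Hamiltonian graph, the two ends of a longest path are never adjacent.
This leads to our second family of traps.

\begin{lemma}\label{lem:close}
For every graph $F$ there is a family $\mathcal{C}(F)$ of at most $(2n)^n$ traps of size $\lfloor n/2\rfloor$ with the following property.
If no rotation trap catches $F$, then every non-Hamiltonian graph $G'\supseteq F$ is caught by a member of $\mathcal{C}(F)$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}(F)$ consist of all traps which have the form $(V\setminus L_{F\cup P}(x))_{x\in S}$ for some path $P$ on $V$ and some $S\subseteq V$ of size $\lfloor n/2\rfloor$.
There are at most $n^n2^n$ of these.

Given $G'$, let $P$ be a longest path in $G'$, let $u$ be its first vertex, and let $J\coloneqq F\cup P\subseteq G'$.
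No rotation trap catches $J$, since $F\subseteq J$.
By Lemma~\ref{lem:ends}, $G'$ is connected, we may choose $S\subseteq L_J(u)$ of size $\lfloor n/2\rfloor$, and $(V\setminus L_J(x))_{x\in S}$ is a trap.
This trap belongs to $\mathcal{C}(F)$.

Suppose that it does not catch $G'$.
Then $G'$ has an edge $xy$ with $x\in S$ and $y\in L_J(x)$.
Since $x\in L_J(u)$, some path in $J$ starting at $x$ is as long as $P$.
Since $y\in L_J(x)$, there is such a path which ends at $y$.
The edge $xy$ closes this path into a cycle in $G'$.
As $G'$ is connected and not Hamiltonian, some vertex outside the cycle has a neighbour on it.
This gives a path in $G'$ longer than $P$, a contradiction.
\end{proof}

It remains to split the random graph into two parts, one for each family of traps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each graph $G$ on $V$, fix some $H=H(G)\in\mathcal{H}^\eps_{n,p}(G)$, chosen so that $G\setminus H$ is non-Hamiltonian whenever this is possible.
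(The family $\mathcal{H}^\eps_{n,p}(G)$ contains the edgeless graph, as $\eps\le1/2$.)
Now let $G=G_{n,p}$.
It suffices to prove that $G'\coloneqq G\setminus H$ is a.a.s.~Hamiltonian.

Independently colour each edge of $G$ red with probability $\delta$, and blue otherwise.
Let $R$ and $B$ be the red and blue graphs, and let $R'\coloneqq R\setminus H$ and $B'\coloneqq B\setminus H$.
We will show that a.a.s.
\begin{enumerate}[label=(\roman*)]
\item\label{it:deg} $R'$ is $\delta p$-P\'osa and $B'$ is $p$-P\'osa;
\item\label{it:red} no rotation trap catches a $\delta p$-P\'osa subgraph of $R$;
\item\label{it:blue} no trap in $\bigcup_{F\subseteq R}\mathcal{C}(F)$ catches a $p$-P\'osa subgraph of $B$.
\end{enumerate}
These statements imply the theorem.
Indeed, by \ref{it:deg} and~\ref{it:red}, no rotation trap catches $R'$.
If $G'$ were not Hamiltonian, then by Lemma~\ref{lem:close} some member of $\mathcal{C}(R')$ would catch $G'$, and hence $B'$.
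This contradicts \ref{it:deg} and~\ref{it:blue}.

\smallskip
\textbf{\ref{it:deg}.}
By Lemma~\ref{lem:chernoff} and a union bound, a.a.s.~$|d_G(v)-(n-1)p|\le\gamma np$ for all $v\in V$.
Fix such a graph $G$; this also fixes $H$.
Take the ordering from Definition~\ref{def:res} and write $m_i\coloneqq\min\{i,n/2\}$.
Applying \eqref{eq:H} at the index $\min\{i,\lceil n/2\rceil-1\}$ gives $d_H(v_i)\le(n-m_i+1-5\gamma n)p$.
Therefore
\[
d_{G'}(v_i)\ge(m_i+4\gamma n-2)p\ge(m_i+3\gamma n)p\qquad\text{for all }1\le i\le n.
\]
Each $d_{R'}(v)$ is binomial with mean $\delta d_{G'}(v)\le2\delta np$.
By Lemma~\ref{lem:chernoff}, it differs from its mean by more than $\gamma\delta np$ with probability at most $2e^{-\gamma^2\delta np/6}\le2n^{-6}$.
So a.a.s., for all $i$,
\[
(m_i+2\gamma n)\delta p\le d_{R'}(v_i)\le3\delta np\le\gamma np,
\]
and then also $d_{B'}(v_i)=d_{G'}(v_i)-d_{R'}(v_i)\ge(m_i+2\gamma n)p$.

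\smallskip
\textbf{\ref{it:red}.}
The graph $R$ is distributed as $G_{n,\delta p}$, and $\delta^2np\ge\log n$.
By Lemmas~\ref{lem:trap} and~\ref{lem:count}, the probability that \ref{it:red} fails is at most
\[
\sum_{s\ge1}n^{5s}\,2^se^{-6\delta^2snp}\le\sum_{s\ge1}(2/n)^s=o(1).
\]

\smallskip
\textbf{\ref{it:blue}.}
By Lemma~\ref{lem:chernoff}, a.a.s.~$e(R)\le\delta n^2p$.
Condition on any such outcome of $R$.
The family in~\ref{it:blue} is now fixed, and consists of at most $2^{\delta n^2p}(2n)^n$ traps of size $\lfloor n/2\rfloor\ge n/3$.
The pairs outside $R$ are edges of $B$ independently, each with probability $(1-\delta)p/(1-\delta p)\le p$.
By Lemma~\ref{lem:trap}, the conditional probability that \ref{it:blue} fails is at most
\[
2^{\delta n^2p}(2n)^n\cdot2^ne^{-2\delta n^2p}\le(4n)^ne^{-\delta n^2p}\le(4n)^nn^{-n/\delta}=o(1).\qedhere
\]
\end{proof}

\end{document}
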